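\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hurwitz type theorems for spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Atiyah and Hirzebruch, every metric on a compact spin manifold with nonzero $\hat A$-genus has a finite isometry group. We bound the order of this group in terms of the dimension, the total Betti number, the diameter and a lower bound for the Ricci curvature. No upper curvature bound is needed, and the metrics may collapse.
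\end{abstract}

\section{Introduction}

Hurwitz showed that a compact hyperbolic surface of genus $k$ has at most $84(k-1)$ orientation preserving isometries. In higher dimensions the isometry group is finite if the Ricci curvature is negative (Bochner \cite{Boc}), or if the manifold is spin with nonzero $\hat A$-genus (Atiyah--Hirzebruch \cite{AH}). Neither theorem says how large the group can be. In this paper we make the second one quantitative, for classes of metrics which are allowed to collapse.

Throughout, $M$ is connected, without boundary and of positive dimension. Its total Betti number is
$$b(M)=\max_{p\ \mathrm{prime}}\ \sum_j\dim H^j(M;\F_p).$$
Here is the main result.

\begin{thm}\label{ricci}
Let $M$ be a compact $4n$-dimensional spin manifold with $\hat A(M)\neq0$, and let $\lambda\geq0$. There is a constant $C=C(n,b(M),\lambda)$ such that $|\Isom(M,g)|\leq C$ for every Riemannian metric $g$ on $M$ with
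$$\Ric(g)\geq-\lambda,\quad \diam(g)\leq1.$$
\end{thm}

For sectional curvature, the constant is independent of the manifold.

\begin{thm}\label{sect}
Given $n$ and $\lambda\geq0$, there is a constant $C=C(n,\lambda)$ such that $|\Isom(M,g)|\leq C$ for every compact $4n$-dimensional Riemannian spin manifold with
$$\hat A(M)\neq0,\quad \sec(g)\geq-\lambda,\quad \diam(g)\leq1.$$
\end{thm}

In the K\"ahler case we obtain a bound in which no metric appears.

\begin{thm}\label{cy}
Let $M$ be a compact K\"ahler manifold with trivial canonical bundle and $\chi(M,\mathcal O_M)\neq0$. There is a constant $C=C(\dim M,b(M))$ such that every group of biholomorphisms of $M$ which fixes a K\"ahler class has order at most $C$. This applies to every finite group of automorphisms, and to the group of all automorphisms acting trivially on $H^2(M;\R)$.
\end{thm}

Theorem \ref{cy} covers the irreducible hyperk\"ahler manifolds and the manifolds with holonomy $SU(2n)$. It does not involve the degree of a polarization, and $M$ need not be projective.

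All three results come from an estimate which holds for arbitrary metrics. Let $D$ be the spin Dirac operator of $g$ and let $h(g)=\dim_{\mathbb C}\ker D$.

\begin{thm}\label{main}
Let $(M,g)$ be a compact $4n$-dimensional Riemannian spin manifold with $\hat A(M)\neq0$. Suppose that $b(M)\leq b$ and $h(g)\leq h$ for integers $b,h$, and put
$$q_0=(60\,n^3\,b\,h)^{2nb+2}.$$
(i) An isometry of prime power order which preserves the orientation and the spin structure has order at most $q_0$.\newline
(ii) There is a constant $\kappa=\kappa(n,b)$ such that
$$|\Isom(M,g)|\leq 2^b\,q_0^{\,\kappa(\kappa+1)q_0}.$$
\end{thm}

Thus, on a fixed $M$, a metric with an isometry of large prime order $p$ has at least $c\,p^{\delta}$ independent harmonic spinors, where $c,\delta>0$ depend only on $n$ and $b(M)$. The number $\kappa$ is the explicit rank bound of Mann and Su \cite{MS}, and all constants in Theorems \ref{ricci}--\ref{main} are effective.

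\begin{Remark}
In Theorems \ref{ricci}, \ref{sect} and \ref{main} one cannot replace the $\hat A$-genus by the Euler number, the signature or the full elliptic genus. These three invariants are nonzero for $\mathbb{HP}^2$, which is spin, homogeneous and positively curved. Complex tori show that Theorem \ref{cy} fails without the assumption on $\chi(M,\mathcal O_M)$.
\end{Remark}

\begin{Remark}
We do not know whether the dependence on $b(M)$ can be removed from Theorem \ref{ricci}. If it can, then the constant in Theorem \ref{cy} depends only on the dimension.
\end{Remark}

In dimension four the topology enters only through the Euler number, as it does in Hurwitz's theorem.

\begin{cor}\label{four}
Let $(M,g)$ be a compact Riemannian spin $4$-manifold with nonzero signature, $\Ric(g)\geq-\lambda$ and $\diam(g)\leq1$. Then $|\Isom(M,g)|\leq C(\chi(M),\lambda)$.
\end{cor}

We now compare these results with earlier work. Katsuda \cite{Kat} and Dai, Shen and Wei \cite{DSW} estimated the order of the isometry group in Bochner's setting. The bound in \cite{DSW} assumes pinched negative Ricci curvature and a lower bound for the injectivity radius. The result closest to ours is due to van Limbeek \cite{vL}. He bounded $|\Isom(M,g)|$ for all manifolds without $C^2$ circle actions, assuming
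$$|\Ric(g)|\leq\Lambda,\quad \operatorname{inj}(g)\geq i_0>0,\quad \diam(g)\leq D_0.$$
His proof uses $C^{1,\alpha}$ compactness and gives no value for the constant, and he asked for explicit bounds. For spin manifolds with $\hat A\neq0$, Theorem \ref{ricci} removes the upper Ricci bound, replaces the injectivity radius by the Betti numbers, and is effective. The absence of circle actions does not by itself bound the finite symmetry groups of a manifold; see the examples of Cappell, Weinberger and Yan discussed in \cite[Remark 1.3]{vL}.

Our starting point was the paper of Chen and Han \cite{CH}. They combined the rigidity of Dirac operators with a mean value inequality, and proved finiteness of the isometry group when $-\lambda\leq\Ric\leq\epsilon$, $\diam\leq1$ and a suitable genus is nonzero. They also treated Calabi--Yau manifolds with nonzero holomorphic Euler number. Outside the K\"ahler case they assume a bound for the average of $|\mathrm{Rm}|^p$, with $p>\frac12\dim M$. By Chern--Weil theory and H\"older's inequality, this bounds the volume from below once a characteristic number is nonzero. Theorem \ref{ricci} has no such restriction. For instance, it applies to collapsing sequences of Ricci-flat metrics.

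The usual way to bound a sequence of finite isometry groups is to construct a circle action on a limit space. Under collapse the groups may act trivially in the limit, so we construct no action at all. We deform only the numbers which occur in the fixed point formula. There are three steps.

Step 1: For an isometry of prime power order, the fixed point formula is a polynomial relation among roots of unity. These are the rotation numbers at the fixed points and the eigenvalues on harmonic spinors. We have no control on the coefficients, but the degree and the number of variables are bounded by $n$, $b$ and $h$. This is done in Section 2.

Step 2: If the order is large, the relation remains true along a one parameter deformation of these roots of unity. The limit argument of Atiyah and Hirzebruch can be applied to the deformed relation, and it shows that the equivariant index vanishes. This is done in Section 3. The principle that relations among roots of unity of large order come from subtori is due to Mann \cite{Man} and Laurent \cite{Lau}. We prove the explicit form that we need.

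Step 3: Applying Step 2 to the first $h$ powers of the isometry gives $\hat A(M)=0$. This is done in Section 4. Curvature is used only to bound $h$, by a known estimate which is recalled in Section 5.

\section{Spin isometries and a fixed point formula}

Let $(M,g)$ be a compact $4n$-dimensional Riemannian spin manifold, and write $\ker D=\mathcal H^+\oplus\mathcal H^-$ according to chirality. The index theorem gives
$$\hat A(M)=\dim\mathcal H^+-\dim\mathcal H^-.$$
We call $\gamma$ a \emph{spin isometry} if it is an orientation preserving isometry which lifts to the spin structure. It then has two lifts $\pm\tilde\gamma$. They act unitarily on $\mathcal H^\pm$, and we put
$$\ind(D,\tilde\gamma)=\tr\big(\tilde\gamma|_{\mathcal H^+}\big)-\tr\big(\tilde\gamma|_{\mathcal H^-}\big).$$
Let $\eta_1,\dots,\eta_s$ be the distinct eigenvalues of $\tilde\gamma$ on $\ker D$, so that $s\leq h(g)$. Let $k_l$ be the multiplicity of $\eta_l$ on $\mathcal H^+$ minus its multiplicity on $\mathcal H^-$. Then
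\begin{equation}\label{char}
\ind(D,\tilde\gamma^{\,j})=\sum_{l=1}^s k_l\,\eta_l^{\,j},\qquad \hat A(M)=\sum_{l=1}^s k_l .
\end{equation}

Let $F$ be a component of the fixed point set $M^\gamma$. Its normal bundle splits as $\bigoplus_{0<\theta\leq\pi}N_\theta$. For $\theta<\pi$, the summand $N_\theta$ is a complex bundle on which $d\gamma$ acts by $e^{\sqrt{-1}\theta}$. The summand $N_\pi$ is a real bundle of even rank on which $d\gamma=-1$. Since $\gamma$ lifts, $F$ is orientable \cite[Section 6.4]{BGV}. Let $x_{\theta,1},x_{\theta,2},\dots$ be the formal Chern roots of $N_\theta$. For $\theta=\pi$ this means that the $x_{\pi,j}^2$ are the formal Pontryagin roots. We use the Lefschetz formula of Atiyah, Segal and Singer in the following form; see \cite{AS,AH} and \cite[Section 6.4]{BGV}.

\begin{thm}\label{lef}
There are signs $\varepsilon_F=\pm1$ such that
$$\ind(D,\tilde\gamma)=\sum_F\varepsilon_F\int_F\hat A(TF)\prod_{\theta,j}\frac1{e^{(\sqrt{-1}\theta+x_{\theta,j})/2}-e^{-(\sqrt{-1}\theta+x_{\theta,j})/2}}\,.$$
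\end{thm}

Only the shape of the right hand side will matter. To describe it, put
\begin{equation}\label{uw}
u(z)=\frac1{z-z^{-1}},\qquad w(z)=\frac{z+z^{-1}}{z-z^{-1}}.
\end{equation}
As $z\to0$ or $z\to\infty$, we have $u(z)\to0$, while $w(z)$ stays bounded.

Fix positive integers $m,q$ and a tuple $\zeta=(\zeta_1,\dots,\zeta_r)$ of roots of unity different from $\pm1$. We say that a rational function $\Phi(z_1,\dots,z_r)$ is \emph{$(m,q)$-admissible at $\zeta$} if it is a $\Q$-linear combination of products
\begin{equation}\label{mono}
\prod_{i=1}^r u(z_i)^{a_i}\,w(z_i)^{c_i},\qquad a_i,c_i\in\Z_{\geq0},
\end{equation}
each of which has the following two properties.
\begin{itemize}
\item[(A1)] $a_i+c_i\leq m$ for all $i$.
\item[(A2)] $a_i\geq1$ for some $i$ such that $\zeta_i$ has order at least $q$.
\end{itemize}

\begin{lem}\label{shape}
Let $\gamma$ be a spin isometry of order $q=p^e>1$, where $p$ is prime, and suppose that $M^\gamma\neq\emptyset$. Then there are $r\leq2n\,b(M)$ roots of unity $\zeta_1,\dots,\zeta_r\neq\pm1$ of $p$-power order, and a function $\Phi$ which is $(2n,q)$-admissible at $\zeta$, such that
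$$\ind(D,\tilde\gamma)=\Phi(\zeta).$$
\end{lem}

\begin{proof}
Since $\gamma$ generates a $p$-group, the Smith--Floyd inequality \cite[Chapter III]{Bre} gives
$$\sum_j\dim H^j(M^\gamma;\F_p)\leq\sum_j\dim H^j(M;\F_p).$$
So $M^\gamma$ has at most $b(M)$ components, and at most $2n$ angles occur on each of them. Let $\theta_1,\dots,\theta_r\in(0,\pi]$ be all the angles that occur. Then $r\leq 2n\,b(M)$.

Each $e^{\sqrt{-1}\theta_i}$ has $p$-power order and is different from $1$. Hence it has a square root $\zeta_i\neq\pm1$ of $p$-power order. As $u$ is odd and $w$ is even, replacing $e^{\sqrt{-1}\theta_i/2}$ by $\zeta_i$ in the expansion below changes only signs.

We have the identity of power series in $x$
\begin{equation}\label{expand}
\frac1{ze^{x/2}-z^{-1}e^{-x/2}}=\frac{u(z)}{\cosh(x/2)}\sum_{c\geq0}\big(-w(z)\tanh(x/2)\big)^c .
\end{equation}
Apply it to each factor in Theorem \ref{lef}. If $\theta_i=\pi$, then $w(\zeta_i)=0$ and we keep only the term $c=0$, which is even in $x$. The contribution of $F$ becomes the value at $\zeta$ of a linear combination of products (\ref{mono}) with
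$$a_i=\tfrac12\operatorname{rank}_\R N_{\theta_i},\qquad \sum_i c_i\leq\tfrac12\dim F.$$
This gives (A1) with $m=2n$. Each coefficient is the integral over $F$ of a rational polynomial in the Pontryagin classes of $TF$ and $N_\pi$ and the Chern classes of the other $N_\theta$. So the coefficients are rational.

An isometry of a connected manifold is determined by its value and its differential at one point. Therefore $d\gamma$ has order exactly $q$ at each point of $F$. Since $q$ is a prime power, some eigenvalue $e^{\sqrt{-1}\theta_i}$ of $d\gamma$ along $F$ has order $q$. For this $i$ we have $a_i\geq1$, and $\zeta_i$ has order at least $q$. This is (A2).
\end{proof}

\section{A vanishing theorem for sums of roots of unity}

This section is purely algebraic. The essential feature of the following statement is that the bound on $q$ does not depend on the prime $p$, on the integers $k_l$, or on the coefficients of $\Phi$.

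\begin{thm}\label{van}
Let $p$ be a prime. Let $\zeta_1,\dots,\zeta_r\neq\pm1$ and $\eta_1,\dots,\eta_s$ be roots of unity of $p$-power order, with $r\geq1$, and let $\Phi$ be $(m,q)$-admissible at $\zeta$. Suppose that
\begin{equation}\label{rel}
\sum_{l=1}^s k_l\eta_l=\Phi(\zeta)
\end{equation}
for some integers $k_l$. If
\begin{equation}\label{Q}
q>Q(m,r,s):=(s+1)(2m+1)^r\big(2m(r+s)\big)^r,
\end{equation}
then both sides of (\ref{rel}) are zero.
\end{thm}

We begin with the prime power case of Mann's theorem \cite{Man}.

\begin{lem}\label{split}
Let $\sum_j c_j\xi_j=0$ be a relation with at most $L$ terms, where $c_j\in\Q$ and the $\xi_j$ are roots of unity of $p$-power order. Put $d=p$ if $p\leq L$, and $d=1$ if $p>L$. Then for every complex number $\omega$,
$$\sum_{j:\ \xi_j^{\,d}=\omega}c_j\xi_j=0.$$
\end{lem}

\begin{proof}
Write $\xi_j=\xi^{e_j}$, where $\xi$ is a primitive $p^f$-th root of unity, $f\geq1$ and $0\leq e_j<p^f$. Put $N=p^{f-1}$. The polynomial $R(T)=\sum_jc_jT^{e_j}$ vanishes at $\xi$. So it is divisible by the cyclotomic polynomial
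$$1+T^N+\dots+T^{(p-1)N},$$
and the quotient has degree less than $N$. It follows that, for $0\leq e<p^f$, the coefficient of $T^e$ in $R$ depends only on $e$ modulo $N$.

The terms of $R$ in one residue class therefore sum to zero at $T=\xi$. Since $e_j\equiv e_{j'}\pmod N$ exactly when $\xi_j^{\,p}=\xi_{j'}^{\,p}$, this settles the case $d=p$.

If $p>L$, then each residue class contains an exponent which is not among the $e_j$. So all coefficients of $R$ vanish, which is the assertion for $d=1$.
\end{proof}

Now we deform the relation (\ref{rel}).

\begin{lem}\label{deform}
Under the assumptions of Theorem \ref{van}, there is a vector $v\in\Z^{r+s}$ such that $v_i\neq0$ whenever $i\leq r$ and $\zeta_i$ has order at least $q$, and such that
\begin{equation}\label{family}
\sum_{l=1}^s k_l\,\eta_l\,t^{v_{r+l}}=\Phi(\zeta_1t^{v_1},\dots,\zeta_rt^{v_r})
\end{equation}
as rational functions of $t$.
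\end{lem}

\begin{proof}
Define
\begin{equation}\label{P}
P(z,y)=\prod_{i=1}^r(z_i-z_i^{-1})^m\cdot\Big(\sum_{l=1}^sk_ly_l-\Phi(z)\Big).
\end{equation}
By (A1), $P$ is a Laurent polynomial with rational coefficients. Its exponents lie in the set $E\subset\Z^r\times\Z^s$ of pairs $(\alpha',\alpha'')$ such that $|\alpha'_i|\leq m$ for all $i$ and $\alpha''$ is either zero or a standard basis vector. This set has
$$L=(s+1)(2m+1)^r$$
elements. Write $\xi=(\zeta,\eta)$, and let $c_\alpha$ be the coefficients of $P$. In multi-index notation, (\ref{rel}) says that $\sum_{\alpha\in E}c_\alpha\xi^\alpha=0$.

Let $d\leq L$ be as in Lemma \ref{split}. Call $\alpha,\beta\in E$ equivalent if $\xi^{d\alpha}=\xi^{d\beta}$. By that lemma,
\begin{equation}\label{classes}
\sum_{\alpha\in E'}c_\alpha\xi^\alpha=0\quad\text{for every equivalence class }E'.
\end{equation}
Let $\Lambda\subset\Z^{r+s}$ be the subgroup generated by the differences $\alpha-\beta$ of equivalent exponents, and let $\Lambda_\Q$ be its rational span. Note that $\xi^{d\mu}=1$ for all $\mu\in\Lambda$.

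\medskip
\emph{Claim. If $\zeta_i$ has order at least $q$, then the standard basis vector $\mathbf e_i$ does not belong to $\Lambda_\Q$.}
\medskip

Suppose that it does. Choose a basis $\mu_1,\dots,\mu_\rho$ of $\Lambda_\Q$ among the differences above, so that $\rho\leq r+s$. Let $\Delta$ be a nonzero $\rho\times\rho$ minor of the matrix with rows $\mu_1,\dots,\mu_\rho$. By Cramer's rule, $\Delta\mathbf e_i$ is an integral combination of the $\mu_j$. Hence $\zeta_i^{\,d\Delta}=1$, and
\begin{equation}\label{order}
q\leq d\,|\Delta|\leq L\,|\Delta|.
\end{equation}

To estimate $\Delta$, expand it successively along the columns which belong to the variables $z$. There are at most $r$ such columns. Each has at most $r+s$ entries, of absolute value at most $2m$.

The determinants that remain involve only columns belonging to the variables $y$. Every row of such a determinant has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. Its value is therefore $0$ or $\pm1$. Indeed, if some row has exactly one nonzero entry, we expand along that row and use induction. Otherwise all row sums vanish, and the determinant is zero. We conclude that
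$$|\Delta|\leq\big(2m(r+s)\big)^r.$$
Together with (\ref{order}), this contradicts (\ref{Q}). The claim is proved.

\medskip
Let $\Lambda^\perp\subset\Q^{r+s}$ be the orthogonal complement of $\Lambda_\Q$. By the claim, the equation $v_i=0$ defines a proper subspace of $\Lambda^\perp$ whenever $\zeta_i$ has order at least $q$. A rational vector space is not a finite union of proper subspaces. So, after clearing denominators, we find $v\in\Lambda^\perp\cap\Z^{r+s}$ with $v_i\neq0$ for all these $i$.

The integer $\langle\alpha,v\rangle$ is constant on each equivalence class. Therefore (\ref{classes}) gives
$$P(\xi_1t^{v_1},\dots,\xi_{r+s}t^{v_{r+s}})=\sum_{\alpha\in E}c_\alpha\xi^\alpha\,t^{\langle\alpha,v\rangle}=0$$
for all $t\neq0$. After this substitution, the first factor in (\ref{P}) is a Laurent polynomial in $t$. It is nonzero at $t=1$, because $\zeta_i\neq\pm1$. Dividing by it, we obtain (\ref{family}).
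\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Take $v$ from Lemma \ref{deform}, and let $t\to0$ or $t\to\infty$ in (\ref{family}). If $v_i=0$, then $u(\zeta_it^{v_i})$ and $w(\zeta_it^{v_i})$ are finite constants. If $v_i\neq0$, then the first tends to zero and the second stays bounded. By (A2), every product (\ref{mono}) occurring in $\Phi$ contains a factor $u(z_i)$ with $v_i\neq0$. So the right hand side of (\ref{family}) tends to zero in both limits.

The left hand side is a Laurent polynomial in $t$, and hence it vanishes identically. Now put $t=1$.
\end{proof}

\section{Proof of Theorems \ref{ricci}--\ref{main}}

We first combine Sections 2 and 3. The next lemma makes no assumption on $\hat A(M)$.

\begin{lem}\label{zero}
Let $(M,g)$ be a compact $4n$-dimensional Riemannian spin manifold with $b(M)\leq b$ and $h(g)\leq h$, and put $Q=Q(2n,2nb,h)$. If $\gamma$ is a spin isometry of prime power order $q>Q$, then $\ind(D,\tilde\gamma)=0$ for both lifts $\tilde\gamma$.
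\end{lem}

\begin{proof}
The indices of the two lifts differ by a sign, so we are free to choose the lift. Let $q=p^e$. Any lift satisfies $\tilde\gamma^{\,q}=\pm1$. If $p$ is odd, one of the two lifts has order $q$. If $p=2$, both have order dividing $2q$. So we may assume that the eigenvalues $\eta_l$ in (\ref{char}) have $p$-power order.

If $\gamma$ has no fixed point, the index vanishes by Theorem \ref{lef}. Otherwise (\ref{char}) and Lemma \ref{shape} give a relation (\ref{rel}) with $m=2n$, $r\leq2nb$ and $s\leq h$. Since $Q(m,r,s)$ is increasing in $r$ and $s$, Theorem \ref{van} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) As $\hat A(M)\neq0$, we have $h\geq1$. From $4n(4n+1)\leq20n^2$ and $2nb+h\leq3nbh$ we get
$$hQ\leq h(h+1)\,(60n^3bh)^{2nb}\leq q_0.$$
Suppose that $\gamma$ is a spin isometry of prime power order $q>q_0$. For $1\leq j\leq h$, the order of $\gamma^j$ is a prime power, and it is at least $q/h>Q$. By Lemma \ref{zero} and (\ref{char}),
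$$\sum_{l=1}^sk_l\,\eta_l^{\,j}=0,\qquad j=1,\dots,h.$$
The $\eta_l$ are distinct and nonzero, and $s\leq h$. So the Vandermonde matrix $(\eta_l^{\,j})_{1\leq j,l\leq s}$ is invertible, and all $k_l$ vanish. Then $\hat A(M)=\sum_lk_l=0$, a contradiction.

\medskip
(ii) Let $G\subset\Isom(M,g)$ be the group of spin isometries. There are two orientations, and each carries $|H^1(M;\F_2)|\leq2^{b-2}$ spin structures. So $G$ has index at most $2^b$.

The group $\Isom(M,g)$ is a compact Lie group, and its identity component lies in $G$. If it were infinite, $G$ would contain a circle, and hence elements of arbitrarily large prime order. This is excluded by (i). So $G$ is finite.

By the theorem of Mann and Su \cite[Theorem 2.5]{MS}, there is $\kappa=\kappa(n,b)$ such that $(\Z/p)^k$ can act effectively on $M$ only if $k\leq\kappa$, whatever the prime $p$.

Let $S$ be a Sylow $p$-subgroup of $G$, and let $A$ be a maximal abelian normal subgroup of $S$. Then $A$ is generated by at most $\kappa$ elements. By (i), each has order at most $q_0$. Thus
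$$|A|\leq q_0^{\,\kappa},\qquad |\operatorname{Aut}(A)|\leq|A|^\kappa\leq q_0^{\,\kappa^2}.$$
In a finite $p$-group, a maximal abelian normal subgroup is its own centralizer. So $S/A$ embeds in $\operatorname{Aut}(A)$, and $|S|\leq q_0^{\,\kappa(\kappa+1)}$. Finally, every prime dividing $|G|$ is at most $q_0$, again by (i). Multiplying over these primes gives $|G|\leq q_0^{\,\kappa(\kappa+1)q_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
By Theorem \ref{kernel} below, $h(g)\leq C(n,\lambda)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sect}]
Gromov's Betti number theorem \cite{Gro} bounds the sum of the Betti numbers of $M$, over any field, in terms of $n$ and $\lambda$. Moreover $\Ric(g)\geq-(4n-1)\lambda$. So Theorem \ref{ricci} applies with a constant depending only on $n$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
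Since $c_1(M)=0$ in integral cohomology, $M$ is spin and $\hat A(M)=\chi(M,\mathcal O_M)\neq0$. In particular the real dimension of $M$ is divisible by four. Every K\"ahler class contains a unique Ricci-flat K\"ahler metric \cite{Yau}, and an automorphism which fixes the class is an isometry of this metric. Rescale the metric to diameter one and apply Theorem \ref{ricci} with $\lambda=0$. A finite group fixes a K\"ahler class by averaging, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
In dimension four, $\hat A(M)=-\sigma(M)/8\neq0$. By Kapovitch and Wilking \cite[Theorem 3]{KW}, the curvature and diameter bounds imply that $\pi_1(M)$ is generated by at most $C(\lambda)$ elements. For each prime $p$, Poincar\'e duality gives
$$\sum_j\dim H^j(M;\F_p)=\chi(M)+4\dim H^1(M;\F_p)\leq\chi(M)+4C(\lambda).$$
The result follows from Theorem \ref{ricci}.
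\end{proof}

\section{Appendix: A bound for harmonic spinors}

The following estimate is well known. The method goes back to P.~Li and Gallot; see \cite{Ber}. We include the short proof.

\begin{thm}\label{kernel}
Let $(M,g)$ be a compact $4n$-dimensional Riemannian spin manifold with $\Ric(g)\geq-\lambda$ and $\diam(g)\leq1$. Then $h(g)\leq C(n,\lambda)$.
\end{thm}

\begin{proof}
We use the mean value inequality of \cite{Ber}, which is also a special case of \cite[Theorem 3.3]{CH}. Let $\Delta=\operatorname{div}\operatorname{grad}$, and let $V$ be the volume of $g$. Under our assumptions, a nonnegative continuous function $f\in W^{1,2}(M)$ with $f\Delta f\geq-af^2$ in the weak sense, for a constant $a\geq0$, satisfies
$$\max_M f^2\leq \frac{C(n,\lambda,a)}{V}\int_Mf^2\,dV.$$

Let $\psi$ be a harmonic spinor. The scalar curvature is at least $-4n\lambda$, so the Lichnerowicz formula gives
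$$\tfrac12\Delta|\psi|^2\geq|\nabla\psi|^2-n\lambda|\psi|^2.$$
By Kato's inequality, the mean value inequality applies to $f=|\psi|$ with $a=n\lambda$. Hence, for each $x\in M$, the evaluation map from $\ker D$, with its $L^2$ norm, to the spinor space at $x$ has squared operator norm at most $C/V$, where $C=C(n,\lambda)$.

The spinor space has dimension $4^n$, so the squared Hilbert--Schmidt norm of this map is at most $4^nC/V$. In terms of an $L^2$-orthonormal basis $\{\psi_j\}$ of $\ker D$, this means
$$\sum_j|\psi_j(x)|^2\leq\frac{4^nC}{V}.$$
Integration over $M$ gives $h(g)\leq4^nC$.
\end{proof}

\end{document}
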